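\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,lmodern}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
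\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}

\title{Sharp metric bounds for arithmetic functions on Beatty sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f\colon\NN\to\CC$ be arbitrary, and let $\B(\alpha,\beta)$ be the Beatty set formed by the integers $\floor{n\alpha+\beta}$. For every real $\beta$ and almost all $\alpha>1$ we prove that
\[
\abs[\Big]{\sum_{\substack{1\le m\le x\\ m\in\B(\alpha,\beta)}}f(m)-\frac1\alpha\sum_{1\le m\le x}f(m)}^2
\ll(\log x)(\log\log x)^{2+\varepsilon}\sum_{1\le m\le 2x}\abs{f(m)}^2 .
\]
Technau and Zafeiropoulos obtained the exponent $3+\varepsilon$ for integral $\beta$ and functions of moderate growth. We show that the exponent $2$ is optimal for every rational $\beta$. The optimal exponent is $1$ if $\beta$ is a Brjuno number or if $\abs f=1$, and it is $3$ if the bound is required uniformly in $\beta$. In each of these cases we give a necessary and sufficient convergence test for the admissible error terms.
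\end{abstract}
\maketitle

\section{Introduction}

Real numbers $\alpha>1$ and $\beta$ determine the \emph{Beatty set}\footnote{Restricting to $n\in\NN$, as is often done, deletes only elements $\le\beta$. This affects none of our results for fixed $\beta$.}
$\B(\alpha,\beta)=\{\floor{n\alpha+\beta}:n\in\ZZ\}$. This set has density $1/\alpha$, so for an arithmetic function $f\colon\NN\to\CC$ one expects
\[
E_{\alpha,\beta}(f,x)=\sum_{\substack{1\le m\le x\\ m\in\B(\alpha,\beta)}}f(m)-\frac1\alpha\sum_{1\le m\le x}f(m)
\]
to be small, at least for typical $\alpha$. We measure the size of $f$ by
\[
\norm{f|_x}_2^2=\sum_{1\le m\le x}\abs{f(m)}^2
\qquad\text{and}\qquad
M(f,x)=1+\max_{1\le m\le x}\abs{f(m)}.
\]
Our starting point is the following theorem from \cite{TZ}, which as far as we know is the strongest general result on this problem.

\begin{thm}[Technau--Zafeiropoulos]\label{thm:TZ}
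Let $\varepsilon>0$, let $\beta\ge0$ be an integer, and suppose that
\begin{equation}\label{eq:growth}
\limsup_{r\to\infty}\,\norm{f|_{2^{r+1}}}_2/\norm{f|_{2^r}}_2<\infty .
\end{equation}
Then, for almost all $\alpha>1$ and all $x\ge8$,
\[
E_{\alpha,\beta}(f,x)\ll\norm{f|_x}_2(\log x)^{\frac12}(\log\log x)^{\frac32+\varepsilon}.
\]
\end{thm}

The words `almost all' refer to Lebesgue measure. In the statements of the first two sections, implied constants may depend on all the data except $x$. We write $\e(t)=\exp(2\pi it)$, and $\norm t$ for the distance from $t$ to $\ZZ$. The symbol $\norm{\,\cdot\,}_2$ denotes the norm of $\ell^2$ or of $L^2(0,1)$, and $\varphi$ is Euler's function.

\medskip

Metric results of this type go back to work of Abercrombie \cite{Ab} on the divisor function. Arbitrary functions were first treated by Abercrombie, Banks, and Shparlinski \cite{ABSh}, who obtained $E_{\alpha,0}(f,x)\ll x^{3/4+\varepsilon}M(f,x)$. Theorem~\ref{thm:TZ} has the right power of $x$, since it is also shown in \cite{TZ} that, for some $f\colon\NN\to\{\pm1\}$ and almost all $\alpha$, the error is infinitely often $\gg\sqrt{x\log\log x}$. This leaves the correct logarithmic factors undetermined.

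A second problem, posed as \cite[Question~5.1]{TZ}, is to extend Theorem~\ref{thm:TZ} to non-integral $\beta$. Baker's approach to metric discrepancy \cite{Ba} applies to any shift, but it leads to the larger factor $(\log x)^{3/2+\varepsilon}$. In this article we determine the logarithmic factors and answer the question.

\section{Main results}

Throughout, $\Phi\colon[1,\infty)\to[1,\infty)$ is non-decreasing. For $a\ge0$ consider the condition
\begin{equation}\tag{$\mathrm C_a$}
\sum_{r\ge2}\frac{(\log r)^a}{\Phi(2^r)^2}<\infty .
\end{equation}
If $\Phi(x)=(\log x)^{1/2}(\log\log x)^{\kappa}$ for large $x$, then $(\mathrm C_a)$ holds exactly when $\kappa>(1+a)/2$. Our main theorem needs no hypothesis on $f$ or on $\beta$.

\begin{thm}\label{thm:main}
Let $f\colon\NN\to\CC$ and $\beta\in\RR$, and let $\Phi$ satisfy $(\mathrm C_1)$. Then, for almost all $\alpha>1$,
\begin{equation}\label{eq:main}
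E_{\alpha,\beta}(f,x)\ll\norm{f|_{2x}}_2\,\Phi(x)\qquad(x\ge1).
\end{equation}
In particular, if \eqref{eq:growth} holds and $\varepsilon>0$, then for almost all $\alpha>1$
\[
E_{\alpha,\beta}(f,x)\ll\norm{f|_x}_2(\log x)^{\frac12}(\log\log x)^{1+\varepsilon}\qquad(x\ge8).
\]
\end{thm}

A further factor $(\log\log x)^{1/2}$ can be saved in many cases of interest. Call $g\colon\NN\to[0,\infty)$ \emph{well spread} if there is a $\delta\in(0,1]$ such that
\begin{equation}\label{eq:spread}
\sum_{\substack{N<m\le2N\\ m\equiv a\bmod q}}g(m)^2\ll_g q^{-\delta}\sum_{N<m\le2N}g(m)^2
\end{equation}
for all powers of two $N$, all $q\le N^\delta$ and all $a$. Constant functions are well spread. So are the characteristic function of the primes and the von Mangoldt function, by the Brun--Titchmarsh inequality, and the divisor functions $\tau_k$, by Shiu's theorem \cite{Sh}.

For irrational $\beta$, let $q_0=1,q_1,q_2,\ldots$ be the denominators of its continued fraction convergents. One calls $\beta$ a \emph{Brjuno number} if $\sum_n(\log q_{n+1})/q_n<\infty$. Every irrational number that is not a Liouville number has this property.

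\begin{thm}\label{thm:half}
Let $f\colon\NN\to\CC$ and $\beta\in\RR$, and let $\Phi$ satisfy $(\mathrm C_0)$.
\begin{enumerate}
\item If $\abs f\le g$ with $g$ well spread, then $E_{\alpha,\beta}(f,x)\ll\norm{g|_{2x}}_2\,\Phi(x)$ for almost all $\alpha>1$.
\item If $\beta$ is a Brjuno number, then \eqref{eq:main} holds for almost all $\alpha>1$.
\end{enumerate}
\end{thm}

Apply the first part to $m\mapsto f(m)/M(f,m)$ with $g=1$, and sum by parts. This gives the following form of the theorem of Abercrombie, Banks, and Shparlinski.

\begin{cor}\label{cor:M}
For every $f\colon\NN\to\CC$, $\beta\in\RR$ and $\varepsilon>0$, and for almost all $\alpha>1$,
\[
E_{\alpha,\beta}(f,x)\ll M(f,x)\,(x\log x)^{\frac12}(\log\log x)^{\frac12+\varepsilon}\qquad(x\ge8).
\]
\end{cor}

So far the exceptional set of $\alpha$ has depended on $\beta$. The next result shows that the error term of Theorem~\ref{thm:TZ} is valid for all real shifts at once.

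\begin{thm}\label{thm:uniform}
Let $f\colon\NN\to\CC$, and let $\Phi$ satisfy $(\mathrm C_2)$. Then, for almost all $\alpha>1$,
\[
\sup_{\beta\in\RR}\,\abs{E_{\alpha,\beta}(f,x)}\ll\norm{f|_{2x}}_2\,\Phi(x)\qquad(x\ge1).
\]
\end{thm}

None of the three convergence conditions can be weakened. In particular, the $\varepsilon$ in Theorem~\ref{thm:main} and in Corollary~\ref{cor:M} cannot be removed, even for $\beta=0$.

\begin{thm}\label{thm:optimal}
In each of the following cases there is an $f\colon\NN\to\RR$ with $\norm{f|_x}_2^2\asymp x$ such that, for almost all $\alpha>1$,
\begin{equation}\label{eq:omega}
\limsup_{x\to\infty}\ \sup_{\beta\in\mathcal S}\frac{\abs{E_{\alpha,\beta}(f,x)}}{\sqrt x\,\Phi(x)}=\infty .
\end{equation}
\begin{enumerate}
\item $(\mathrm C_0)$ fails and $\mathcal S$ consists of any one real number. Here $f$ may be taken with values in $\{\pm1\}$.
\item $(\mathrm C_1)$ fails and $\mathcal S$ consists of any one rational number.
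\item $(\mathrm C_2)$ fails and $\mathcal S=\ZZ$.
\end{enumerate}
\end{thm}

Finally, we find the best exponent of $\log\log x$ for the remaining shifts.

\begin{thm}\label{thm:exponent}
Let $\beta$ be irrational, and put
\[
\vartheta=\max\Bigl\{1,\ \limsup_{n\to\infty}\frac{\log\log q_{n+1}}{\log q_n}\Bigr\}\in[1,\infty],
\qquad
\kappa(\beta)=1-\frac1{2\vartheta}.
\]
Let $\Phi(x)=(\log x)^{1/2}(\log\log x)^\kappa$ for large $x$. If $\kappa>\kappa(\beta)$, then for every $f$ the bound \eqref{eq:main} holds for almost all $\alpha>1$. If $\kappa<\kappa(\beta)$, then the conclusion of Theorem~\ref{thm:optimal} holds with $\mathcal S=\{\beta\}$.
\end{thm}

\section{Where the saving comes from}

As in \cite{TZ}, one is led to sums $\sum_m c_m\psi(m\lambda)$, where $\psi$ is a saw-tooth function and $\lambda=1/\alpha$. The proof of Theorem~\ref{thm:TZ} rests on the maximal inequality of Lewko and Radziwi\l\l\ \cite{LR}, which refines work of Aistleitner, Berkes, and Seip \cite{ABS}. It bounds the mean square of the maximal partial sum over $m\le N$ by $O((\log\log N)^2\norm c_2^2)$, and the factor $(\log\log N)^2$ is best possible.

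The extremal coefficients, however, are spread over many dyadic ranges. On a single range $N<m\le2N$, Berkes and Weber \cite[\S1]{BW} bound the mean square of the \emph{complete} sum by $O(\sum_m\abs{c_m}^2\sum_{d\mid m}1/d)$, which loses only one factor $\log\log N$. We need to insert a maximum over partial sums into this estimate at no cost, and to allow a real shift. We do so by a Rademacher--Menshov decomposition whose depth depends on the harmonic of $\psi$ under consideration. The levels of this decomposition contribute a geometric series. The short intervals left over are handled by counting jumps, an idea going back to Bourgain \cite{Bo}. For this we use the case $r=3$, $p=2$ of \cite[Theorem~1.1]{OSTTW}.

\begin{thm*}[Oberlin--Seeger--Tao--Thiele--Wright]
For $F_x(\lambda)=\sum_{1\le m\le x}c_m\e(m\lambda)$,
\begin{equation}\label{eq:variation}
\int_0^1\sup_{n}\ \sup_{0\le x_0<\dots<x_n}\Bigl(\sum_{i=1}^n\abs{F_{x_i}(\lambda)-F_{x_{i-1}}(\lambda)}^3\Bigr)^{2/3}\dd\lambda\ll\norm c_2^2 .
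\end{equation}
\end{thm*}

This contains the Carleson--Hunt inequality $\norm{\sup_x\abs{F_x}}_2\ll\norm c_2$.

Theorem~\ref{thm:uniform} needs a different argument, because the worst shift depends on $\lambda$. Following Montgomery and Vaughan \cite{MV} and \cite{LR}, we sort the harmonics by their largest prime factor. A positivity argument converts the supremum over the shift into a triple correlation. This is controlled by two applications of the Cauchy--Schwarz inequality, as in the theory of Gowers norms \cite{Go}. The sparsity of the primes is dealt with by a variant of a large sieve inequality of Ramar\'e \cite{Ra}.

For the lower bounds we choose $f$ at random and apply Fubini's theorem, as in \cite{TZ}. Our random functions resonate with a random frequency on each block, and their supports are built from the sets of divisors introduced by G\'al \cite{Ga}. Related counterexamples for trigonometric and dilated sums are due to Berkes and Philipp \cite{BP} and to Aistleitner, Berkes, and Seip \cite{ABS}.

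\section{Proofs}

\subsection{Preliminaries}

We write $\lambda=1/\alpha\in(0,1)$ and
\[
\psi(t)=\ceil t-t-\tfrac12\sim\sum_{j\ge1}\frac{\sin2\pi jt}{\pi j},
\qquad
\chi_\lambda(t)=\psi(t+\lambda)-\psi(t).
\]
An integer $m$ lies in $\B(\alpha,\beta)$ if and only if $[(m-\beta)\lambda,(m+1-\beta)\lambda)$ contains an integer. The number of integers in this interval is $0$ or $1$, and it equals $\lambda+\chi_\lambda((m-\beta)\lambda)$. Hence
\begin{equation}\label{eq:E}
E_{\alpha,\beta}(f,x)=\sum_{1\le m\le x}f(m)\chi_\lambda((m-\beta)\lambda).
\end{equation}
The terms with $m\le2^{r_0}$ contribute $O_{r_0}(\norm{f|_x}_2)$. We split the others into dyadic blocks and use the following lemma.

\begin{lem}\label{lem:blocks}
Let $g\colon\NN\to\CC$ and $\Delta_r=\sum_{2^r<m\le2^{r+1}}\abs{g(m)}^2$. Suppose that the functions $D_r\ge0$ satisfy $\norm{D_r}_2^2\ll(\log r)^a\Delta_r$ for $r\ge r_0\ge2$, and that $(\mathrm C_a)$ holds. Then, for almost all $\lambda$,
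\[
\sum_{r\ge r_0,\ 2^r<x}D_r(\lambda)\ll_\lambda\norm{g|_{2x}}_2\,\Phi(x).
\]
\end{lem}

\begin{proof}
We may omit the $r$ with $\Delta_r=0$. The function $\sum_rD_r^2/(\Delta_r\Phi(2^r)^2)$ is integrable, hence finite almost everywhere. Now apply the Cauchy--Schwarz inequality, noting that $\sum_{2^r<x}\Delta_r\Phi(2^r)^2\le\norm{g|_{2x}}_2^2\Phi(x)^2$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:half}}

In this subsection $J$ ranges over $1,2,4,\ldots$, and $N\ge4\abs\beta+4$ is a large power of two. For $N<m\le2N$ put $\xi_m=m-\beta\in[\frac34N,\frac94N]$. For $J\le k<2J$ let
\[
\cH(m,J,k)=\{1\le h<J:\operatorname{dist}(h\xi_m,k\ZZ)<\tfrac12\},
\]
and define
\[
\rho_J(m)=J^{-3/2}\sum_{J\le k<2J}\ \sum_{h\in\cH(m,J,k)}h^{-1/2},
\qquad
w_\beta(m)=1+\sum_J\rho_J(m).
\]

\begin{prop}\label{prop:fixed}
For all complex numbers $c_m$ we have, with an absolute implied constant,
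\[
\int_0^1\max_{N<x\le2N}\abs[\Big]{\sum_{N<m\le x}c_m\psi(\xi_m\lambda)}^2\dd\lambda
\ll\sum_{N<m\le2N}w_\beta(m)\abs{c_m}^2 .
\]
\end{prop}

For an interval of integers $I\subseteq(N,2N]$, let $c_I$ be the restriction of $c$ to $I$, and put
\[
T_J(I)(\lambda)=\sum_{J\le j<2J}\frac1j\sum_{m\in I}c_m\e(j\xi_m\lambda),
\qquad
T_J^*(I)=\max_x\,\abs{T_J(I\cap(N,x])}.
\]
We first treat short intervals.

\begin{lem}\label{lem:short}
If $I$ has at most $N/J^2$ elements, then $\norm{T_J^*(I)}_2\ll J^{-1/5}\norm{c_I}_2$.
\end{lem}

\begin{proof}
Let $\xi$ be one of the numbers $\xi_m$ with $m\in I$. Since $\xi\ge1$,
\begin{equation}\label{eq:shift}
\norm{T_J^*(I)}_2^2\le\int_0^1\int_{-1}^1T_J^*(I)(\lambda+t/\xi)^2\dd\lambda\dd t .
\end{equation}
We have $\e(j\xi_m(\lambda+t/\xi))=\e(jt)\e(j\xi_m\lambda)(1+\eta_{j,m}(t))$, where
\[
\eta_{j,m}(t)=\e(jt(\xi_m-\xi)/\xi)-1\ll1/J
\]
does not depend on $\lambda$. Also $\e(j\xi_m\lambda)=\e(-j\beta\lambda)\e(mj\lambda)$. So the Carleson--Hunt inequality, applied for each $j$ and $t$, shows that the terms containing $\eta_{j,m}$ contribute $O(J^{-2}\norm{c_I}_2^2)$ to \eqref{eq:shift}.

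For the other terms fix $\lambda$, and let $\mathbf v(x)\in\CC^J$ have the coordinates
\[
v_j(x)=\frac1j\sum_{m\in I,\ m\le x}c_m\e(j\xi_m\lambda)\qquad(J\le j<2J).
\]
Let $V(\lambda)=\sup(\sum_i\norm{\mathbf v(x_i)-\mathbf v(x_{i-1})}_2^3)^{1/3}$, the supremum being over increasing sequences. By the triangle inequality in $\ell^{3/2}$, $V^2$ is at most the sum of the squares of the corresponding quantities for the coordinates $v_j$. Hence \eqref{eq:variation} gives $\int_{-1}^1V^2\dd\lambda\ll J^{-1}\norm{c_I}_2^2$.

Start with $x_0=N$, so that $\mathbf v(x_0)=0$. Let $x_i$ be the least integer $x>x_{i-1}$ with $\norm{\mathbf v(x)-\mathbf v(x_{i-1})}_2>J^{-1/5}V$. This process stops after at most $J^{3/5}$ steps. Every $\mathbf v(x)$ is within $J^{-1/5}V$ of some $\mathbf v(x_i)$, and $\norm{\mathbf v(x_i)}_2\le V$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\int_0^1\max_x\abs[\Big]{\sum_jv_j(x)\e(jt)}^2\dd t
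\ll J\cdot J^{-2/5}V^2+\sum_{i\ge1}\norm{\mathbf v(x_i)}_2^2\ll J^{3/5}V^2 .
\]
Integration over $\lambda$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
We may take the $c_m$ real. The Fourier series of $\psi$ converges in $L^2$, so it suffices to bound $\max_x\abs{\sum_JT_J((N,x])}$ with $J$ restricted to an arbitrary finite set. By splitting this set into three parts, we may assume that distinct values of $J$ differ by a factor of at least $8$. The frequencies $j\xi_m$ of $T_J$ lie in $[\frac34JN,\frac92JN]$, so those belonging to distinct $J$ are then more than $1$ apart.

The function $(\sin(\pi\lambda/2)/\lambda)^2$ is $\gg1$ on $(0,1)$, and its Fourier transform is bounded and vanishes outside $(-\frac12,\frac12)$. Therefore, for real frequencies $\omega_\nu$,
\begin{equation}\label{eq:meanvalue}
\int_0^1\abs[\Big]{\sum_\nu a_\nu\e(\omega_\nu\lambda)}^2\dd\lambda
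\ll\sum_\nu\abs{a_\nu}^2\,\#\{\nu':\abs{\omega_\nu-\omega_{\nu'}}<\tfrac12\}.
\end{equation}

For $1\le 2^s\le N$ let $\cI_s$ be the partition of $(N,2N]$ into $2^s$ intervals of equal length. Fix $J$ and $m\in I\in\cI_s$. We count the triples $(j,k,m')$ with $j,k\in[J,2J)$, $m'\in I$ and
\[
\abs{j\xi_m-k\xi_{m'}}=\abs{(j-k)\xi_m-k(m'-m)}<\tfrac12 .
\]
Here $m'$ is determined by $j$ and $k$, and there are $J$ triples with $j=k$. In the other triples, $h=\abs{j-k}$ belongs to $\cH(m,J,k)$, and $h\le3\cdot2^{-s}J$ because $\abs{m'-m}\le2^{-s}N-1$. Their number is thus at most
\[
2\sum_{J\le k<2J}\ \sum_{h\in\cH(m,J,k)}(3\cdot2^{-s}J/h)^{1/2}\ll2^{-s/2}J^2\rho_J(m).
\]
By \eqref{eq:meanvalue},
\begin{equation}\label{eq:level}
\begin{split}
\sum_{I\in\cI_s}\norm[\Big]{\sum_{J^2\ge2^s}T_J(I)}_2^2
&\ll\sum_m\abs{c_m}^2\sum_{J^2\ge2^s}\bigl(J^{-1}+2^{-s/2}\rho_J(m)\bigr)\\
&\ll2^{-s/2}\sum_mw_\beta(m)\abs{c_m}^2 .
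\end{split}
\end{equation}

The binary expansion of $\floor x-N$ splits $(N,x]$ into consecutive intervals of decreasing length, at most one from each $\cI_s$. For given $J$, the union of those with $2^s>J^2$ is empty or is an initial segment of a member of $\cI_{2\log_2J}$. Consequently
\[
\max_x\abs[\Big]{\sum_JT_J((N,x])}
\le\sum_s\Bigl(\sum_{I\in\cI_s}\abs[\Big]{\sum_{J^2\ge2^s}T_J(I)}^2\Bigr)^{1/2}
+\sum_{J^2<N}\Bigl(\sum_{I\in\cI_{2\log_2J}}T_J^*(I)^2\Bigr)^{1/2}.
\]
Take $L^2$ norms and apply \eqref{eq:level} and Lemma~\ref{lem:short}. The result follows, since $\sum_s2^{-s/4}$ and $\sum_JJ^{-1/5}$ converge.
\end{proof}

It remains to estimate the weight.

\begin{lem}\label{lem:weight}
Let $N<m\le2N$.
\begin{enumerate}
\item We have $\rho_J(m)\ll J^{-1/(4\log\log N)}$, and hence $w_\beta(m)\ll\log\log N$.
\item If $g$ is well spread, then $\sum_{N<m\le2N}w_\beta(m)g(m)^2\ll_g\sum_{N<m\le2N}g(m)^2$.
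\item If $\beta$ is irrational and $J\ge q_n^3$, then $\rho_J(m)\le2/q_n$. Hence $w_\beta(m)\ll_\beta1$ if $\beta$ is a Brjuno number.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $h\in\cH(m,J,k)$, then $k$ divides the integer $n_h\in[1,3JN]$ nearest to $h\xi_m$. Thus
\begin{equation}\label{eq:divisors}
\rho_J(m)\le2J^{-1}\max_{1\le n\le3JN}\#\{k<2J:k\mid n\}.
\end{equation}
For $J>N$ the divisor bound gives $\rho_J(m)\ll J^{-1/2}$. For $J\le N$ the integer $n$ has $O(\log N)$ prime factors. Replacing its $i$-th smallest prime factor by the $i$-th prime maps its divisors below $2J$ injectively to integers below $2J$ with no prime factor exceeding $z=(\log N)^2$. The number of such integers is $O(J^{1-1/(2\log z)})$, by \cite[Chapter~III.5, Theorem~1]{Te}.

(2) If $2J>N^\delta$, then \eqref{eq:divisors} and the divisor bound give $\rho_J(m)\ll_\delta J^{-1/2}$. Let $2J\le N^\delta$. For given $h$ and $k$, the condition $h\in\cH(m,J,k)$ fixes $hm$ modulo $k$, and hence $m$ modulo $k/(h,k)$. Also $\sum_{h<J}(h,k)h^{-1/2}\le2J^{1/2}\tau(k)$, where $\tau$ counts divisors. So \eqref{eq:spread} yields
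\[
\sum_m\rho_J(m)g(m)^2\ll_gJ^{-1-\delta}\sum_{J\le k<2J}\tau(k)\sum_mg(m)^2\ll J^{-\delta}\log(2J)\sum_mg(m)^2 .
\]
Now sum over $J$.

(3) Suppose that $\cH=\cH(m,J,k)$ is not empty. For $h\in\cH$ write $h\xi_m=kz_h+\epsilon_h$ with $z_h\in\ZZ$ and $\abs{\epsilon_h}<\frac12$. For $h,h'\in\cH$,
\[
k\abs{h'z_h-hz_{h'}}=\abs{h\epsilon_{h'}-h'\epsilon_h}<J\le k .
\]
So all the fractions $z_h/h$ are equal, say with reduced denominator $d$. Then $\cH$ consists of multiples of $d$. Writing $\max\cH=td$, we have
\[
td<J,\qquad t\norm{d\beta}\le\abs{\epsilon_{td}}<\tfrac12,\qquad\sum_{h\in\cH}h^{-1/2}\le2(t/d)^{1/2}.
\]
If $d\ge q_n$, then $t/d\le J/q_n^2$. If $d<q_n$, then $\norm{d\beta}>1/(2q_n)$ by the best approximation property of convergents, and so $t<q_n\le J/q_n^2$. In both cases the last sum is at most $2J^{1/2}/q_n$, whence $\rho_J(m)\le2/q_n$. Finally, there are $O(\log2q_{n+1})$ values of $J$ in $[q_n^3,q_{n+1}^3)$.
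\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:half}]
For large $N=2^r$ put
\[
D_r(\lambda)=\max_{N<x\le2N}\abs[\Big]{\sum_{N<m\le x}f(m)\chi_\lambda((m-\beta)\lambda)}.
\]
Proposition~\ref{prop:fixed}, used for $\beta$ and for $\beta-1$, gives
\begin{equation}\label{eq:Dr}
\norm{D_r}_2^2\ll\sum_{N<m\le2N}\bigl(w_\beta(m)+w_{\beta-1}(m)\bigr)\abs{f(m)}^2 .
\end{equation}
Both theorems now follow from \eqref{eq:E} and Lemmas~\ref{lem:weight} and~\ref{lem:blocks}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniform}}

By \eqref{eq:E} and Lemma~\ref{lem:blocks}, it is enough to prove the following inequality and to apply it to the restriction of $f$ to each dyadic block. The supremum in it is measurable, because $\psi$ is left-continuous.

\begin{prop}\label{prop:uniform}
For large $N$ and all $c_1,\dots,c_N\in\CC$,
\[
\int_0^1\sup_{\gamma\in\RR}\,\max_{x\le N}\abs[\Big]{\sum_{1\le m\le x}c_m\psi(m\lambda+\gamma)}^2\dd\lambda\ll(\log\log N)^2\norm c_2^2 .
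\]
\end{prop}

In this subsection $L=\log N$ and $\epsilon=L^{-50}$. We let $P$ and $K$ be powers of two with $P\ge L^{1000}$ and $PK\le N$, and we put $J=4PK$. The letters $p,q$ denote primes in $(P,2P]$, and $\varpi\asymp P/\log P$ is the number of such primes. We write $\EE_p$ and $\EE_q$ for averages over these primes, $\EE_k$ for the average over $K\le k<2K$, and $\EE_a$ for the average over $a\bmod p$. For a function $H$ of period $1$ put
\[
\cA H(\lambda)=\EE_p\EE_kH(pk\lambda),\qquad\Pi_pH(\lambda)=\EE_aH(\lambda+a/p).
\]
Thus $\Pi_p$ is the orthogonal projection onto the functions of period $1/p$. Since $L/\varpi\le\epsilon^{16}$, we have
\begin{equation}\label{eq:fewprimes}
\EE_p\mathbf 1_{p\mid n}\ll\epsilon^{16}\qquad(0<\abs n\le N^5).
\end{equation}

\begin{lem}\label{lem:mixing}
Let $H$ have period $1$, norm $\norm H_2\le h$, and Lipschitz constant at most $N^2h$. Then
\[
\norm{\cA H-\widehat H(0)}_2\ll\epsilon^8h,
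\qquad
\EE_p\norm{\Pi_pH}_2^2\le\abs{\widehat H(0)}^2+O(\epsilon^{16}h^2).
\]
\end{lem}

\begin{proof}
By Parseval's identity for $H'$, the part of $H$ with frequencies $\abs n>N^3$ has norm at most $h/N$, and it can be discarded. The second estimate then follows from \eqref{eq:fewprimes}. For $n\ne0$, the $n$-th Fourier coefficient of $\EE_pH(p\,\cdot\,)$ is $\EE_p\mathbf 1_{p\mid n}\widehat H(n/p)$. By \eqref{eq:fewprimes} and the Cauchy--Schwarz inequality, its squared modulus is $\ll\epsilon^{16}\EE_p\mathbf 1_{p\mid n}\abs{\widehat H(n/p)}^2$. Summing over $n$ gives the first estimate, since dilation by $k$ preserves the norm.
\end{proof}

The next lemma is a variant of \cite[Theorem~1.1]{Ra}.

\begin{lem}\label{lem:sieve}
Let $A(\gamma)=\sum_{0<\abs j\le2J}a_j\e(j\gamma)$, where $a_j=0$ if $j$ has a prime factor in $[4K,P]$. Let $X\subset\RR/\ZZ$ consist of $R\ge1$ points at mutual distances at least $1/J$. Then
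\[
\sum_{\gamma\in X}\abs{A(\gamma)}^2\ll\frac{J\log(2RK)}{\log P}\sum_j\abs{a_j}^2 .
\]
\end{lem}

\begin{proof}
Let $Q=P^{1/5}$. For distinct $\gamma,\gamma'\in X$, at most one reduced fraction modulo $1$ with denominator at most $Q^2$ lies at distance less than $1/J$ from $\gamma-\gamma'$. If there is one, its denominator exceeds $1$, and we select a prime factor of that denominator. Let $W$ be the product of all primes that are selected or are less than $4K$. There are at most $R^2+4K$ of them, so $\varphi(W)/W\gg1/\log(2RK)$ by Mertens' theorem.

Let $d$ range over the squarefree integers $d\le Q$ coprime to $W$, and let $b$ range over the reduced residues modulo $d$. By the choice of $W$, the points $\gamma+b/d$ with $\gamma\in X$ are at mutual distances at least $1/J$. Each $j$ with $a_j\ne0$ is coprime to $d$, so $\sum_bA(\gamma+b/d)=\mu(d)A(\gamma)$. The Cauchy--Schwarz inequality and the large sieve inequality give
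\[
\sum_d\frac1{\varphi(d)}\sum_{\gamma\in X}\abs{A(\gamma)}^2\le\sum_{\gamma\in X}\sum_d\sum_b\abs{A(\gamma+b/d)}^2\ll J\sum_j\abs{a_j}^2 .
\]
It remains to use the standard bound $\sum_d1/\varphi(d)\ge(\varphi(W)/W)\log Q$; see \cite[\S2]{Ra}.
\end{proof}

Now fix a set $\cJ$ of integers of the form $pk$ with $K\le k<2K$, and fix numbers $b_j$ with $\abs{b_j}\le1/(\varpi K)$. For $F$ of period $1$ put
\[
B_F(\lambda,\gamma)=\sum_{j\in\cJ}b_jF(j\lambda)\e(j\gamma),
\qquad
U_F(\lambda)=\max_\gamma\,\abs{B_F(\lambda,\gamma)}.
\]

\begin{lem}\label{lem:key}
Let $F(\lambda)=\sum_{1\le m\le N}c_m\e(m\lambda)$, where $\norm c_2\le1$ and $\abs{c_m}\le\epsilon^4$ for all $m$. Then $\norm{U_F}_2\ll K^{-1/8}+L^{-12}$.
\end{lem}

\begin{proof}
\emph{Step 1: removing the supremum.}
Let $\theta(\lambda)$ be the least $\gamma\in[0,1]$ at which the maximum defining $U=U_F$ is attained, and put $u(\lambda)=\overline{B_F(\lambda,\theta(\lambda))}$. Since $F(pk\,\cdot\,)$ has period $1/p$ and norm at most $1$,
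\[
\norm U_2^2=\sum_jb_j\int_0^1u(\lambda)\e(j\theta(\lambda))F(j\lambda)\dd\lambda\le\EE_p\EE_k\norm{\Pi_p(u\e(pk\theta))}_2 .
\]
Let $\Gamma(t)=\sum_{\abs l<4K}\nu_l\e(lt)$ with $\nu_l=\frac1{4K}(1-\frac{\abs l}{4K})$. This Fej\'er kernel is even and non-negative, and $\nu_k\ge1/(8K)$ for $K\le k<2K$. Hence
\begin{align*}
\norm U_2^4&\ll\EE_p\sum_l\nu_l\norm{\Pi_p(u\e(pl\theta))}_2^2\\
&=\EE_p\EE_a\int_0^1u(\lambda)\overline{u(\lambda+a/p)}\,\Gamma\bigl(p\theta(\lambda)-p\theta(\lambda+a/p)\bigr)\dd\lambda\\
&\le\int_0^1U(\lambda)^2\,\EE_p\EE_a\Gamma\bigl(p\theta(\lambda)-p\theta(\lambda+a/p)\bigr)\dd\lambda .
\end{align*}
The last step uses $2\abs{zz'}\le\abs z^2+\abs{z'}^2$ and the symmetry between $\lambda$ and $\lambda+a/p$. Write
\[
\EE_p\EE_a\Gamma\bigl(p\gamma-p\theta(\lambda+a/p)\bigr)=\frac1{4K}+G(\lambda,\gamma).
\]
Then $G$ is real, its negative part $G^-=\max(-G,0)$ is at most $1/(4K)$, and
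\[
G(\lambda,\gamma)=\EE_q\sum_{0<\abs l<4K}\nu_lG_{q,l}(\lambda)\e(ql\gamma),
\]
where $G_{q,l}=\Pi_q\e(-ql\theta)$ has period $1/q$ and modulus at most $1$. An integer has $O(\log2K)$ representations as $ql$. So the Fourier coefficients of $G$ with respect to $\gamma$ satisfy
\begin{equation}\label{eq:Gcoeff}
\abs{\widehat G(\lambda,h)}\ll\frac{\log2K}{\varpi K},\qquad\sum_h\abs{\widehat G(\lambda,h)}\le1 .
\end{equation}

As a function of $\gamma$, $\abs{B_F}^2G$ is a trigonometric polynomial of degree at most $3J$. Its value at $\theta(\lambda)$ is therefore at most $7J\int_0^1\abs{B_F}^2\abs G\dd\gamma$. Put
\[
\Sigma(F_1,F_2)=J\int_0^1\!\!\int_0^1B_{F_1}\overline{B_{F_2}}\,G\dd\gamma\dd\lambda .
\]
Since $\abs G=G+2G^-$ and $\norm U_2\le1$, we obtain
\begin{equation}\label{eq:twoterms}
\norm U_2^4\ll\frac1K+J\int_0^1\!\!\int_0^1\abs{B_F}^2G^-\dd\gamma\dd\lambda+\abs{\Sigma(F,F)} .
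\end{equation}

\emph{Step 2: the negative part.}
Fix $\lambda$ and a translate $X$ of $J^{-1}\ZZ/\ZZ$. For $0<t\le1/(4K)$ let $X_t$ be the set of $\gamma\in X$ with $G^-(\lambda,\gamma)>t$, and suppose that it has $R\ge1$ elements. Note that $J\asymp\varpi K\log P$. By \eqref{eq:Gcoeff} and Lemma~\ref{lem:sieve}, applied to $G$, we have $Rt^2\ll\log(2RK)\log2K$. Hence $R\ll K^2t^{-4}$. A second application of Lemma~\ref{lem:sieve} gives
\[
\sum_{\gamma\in X_t}\abs{B_F(\lambda,\gamma)}^2\ll\log(2K/t)\,\cA(\abs F^2)(\lambda).
\]
Integrate over $t$, average over the translates $X$, and integrate over $\lambda$. This shows that the middle term of \eqref{eq:twoterms} is $O(K^{-1}\log2K)$.

\emph{Step 3: the triple correlation.}
Integration over $\gamma$ gives
\begin{equation}\label{eq:Sigma}
\Sigma(F_1,F_2)=J\sum_{j,j'\in\cJ}b_j\overline{b_{j'}}\int_0^1F_1(j\lambda)\overline{F_2(j'\lambda)}\,\widehat G(\lambda,j'-j)\dd\lambda .
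\end{equation}
By \eqref{eq:Gcoeff} this is $\ll L^2\norm{\cA\abs{F_1}}_2\norm{\cA\abs{F_2}}_2$ for any $F_1,F_2$. From now on let
\[
F_1=F/\max(1,\epsilon^4\abs F),\qquad F_2=F/\max(1,\epsilon\abs F).
\]
The functions $F_i$ and $\abs{F-F_i}$ have norm at most $1$ and Lipschitz constant $O(N^{3/2})$. Moreover $\int_0^1\abs{F-F_1}\le\epsilon^4$ and $\int_0^1\abs{F-F_2}\le\epsilon$. In particular $\abs{\widehat{F_1}(n)}\le2\epsilon^4$ for all $n$. Lemma~\ref{lem:mixing} gives $\norm{\cA\abs{F-F_i}}_2\ll\epsilon$, so
\[
\Sigma(F,F)=\Sigma(F_1,F_2)+O(L^2\epsilon).
\]
Since $J\abs{b_j}\ll L$, we infer from \eqref{eq:Sigma} that
\begin{equation}\label{eq:triple}
\abs{\Sigma(F_1,F_2)}\ll L\,\EE_p\EE_k\EE_q\sum_{\substack{0<\abs l<4K\\ ql\ne pk}}\nu_l\abs[\Big]{\int_0^1F_1((pk-ql)\lambda)\overline{F_2(pk\lambda)}\,G_{q,l}(\lambda)\dd\lambda}.
\end{equation}
Each integral has modulus at most $1$. By \eqref{eq:fewprimes}, the terms with $p\mid ql$ or $q\mid pk$ therefore contribute $O(L\epsilon^{16})$. In the other terms $pk-ql$ is coprime to $pq$.

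Write $\partial_tH(\lambda)=H(\lambda)\overline{H(\lambda+t)}$ and $[H]_{p,q}=\EE_a\norm{\Pi_q\partial_{a/p}H}_2^2$. If $Y$ and $Z$ are bounded by $1$ and have periods $1/p$ and $1/q$ respectively, then
\[
\abs[\Big]{\int_0^1HYZ}^2\le\norm{\Pi_p(HZ)}_2^2=\EE_a\int_0^1\partial_{a/p}H\;\partial_{a/p}Z\le\EE_a\norm{\Pi_q\partial_{a/p}H}_2\le[H]_{p,q}^{1/2}.
\]
Dilation of $H$ by an integer coprime to $pq$ does not change $[H]_{p,q}$. So each remaining integral in \eqref{eq:triple} has modulus at most $\epsilon^{-1}[F_1]_{p,q}^{1/4}$. Lemma~\ref{lem:mixing}, applied to $\partial_{a/p}F_1$ with $h=\epsilon^{-4}$, gives
\begin{align*}
\EE_p\EE_q[F_1]_{p,q}&\le\EE_p\EE_a\abs[\Big]{\int_0^1\partial_{a/p}F_1}^2+O(\epsilon^8)\\
&=\EE_p\sum_{n\equiv n'\bmod p}\abs{\widehat{F_1}(n)}^2\abs{\widehat{F_1}(n')}^2+O(\epsilon^8)\ll\epsilon^8 .
\end{align*}
Indeed, the terms with $n=n'$ give at most $4\epsilon^8$, those with $\max(\abs n,\abs{n'})>N^3$ give $O(N^{-2})$, and the rest give $O(\epsilon^{16})$ by \eqref{eq:fewprimes}. By H\"older's inequality $\Sigma(F_1,F_2)\ll L\epsilon$. Thus \eqref{eq:twoterms} becomes $\norm U_2^4\ll K^{-1}\log2K+L^{-48}$, which implies the lemma.
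\end{proof}

\begin{lem}\label{lem:keymax}
Under the hypotheses of Lemma~\ref{lem:key}, the partial sums $F_x$ of $F$ satisfy
\[
\norm[\big]{\max_{x\le N}U_{F_x}}_2\ll K^{-1/16}+L^{-6}.
\]
\end{lem}

\begin{proof}
Let $\delta=K^{-1/8}+L^{-12}$. Since $\abs{c_m}^2\le\delta$, we can split $[1,N]$ into $O(1/\delta)$ intervals $I$ with $\norm{c_I}_2^2\le2\delta$. By Lemma~\ref{lem:key}, the maximum of $U_{F_x}$ over the right endpoints $x$ of these intervals has norm $O(\delta^{-1/2}\cdot\delta)$.

Passing to arbitrary $x$ adds at most $\max_I\cA F_I^*$, where
\[
F_I^*(\lambda)=\max_x\abs[\Big]{\sum_{m\in I,\ m\le x}c_m\e(m\lambda)}.
\]
By the Carleson--Hunt inequality, Lemma~\ref{lem:mixing} applies to $F_I^*$ with $h\ll\norm{c_I}_2$. Hence
\[
\norm[\big]{\max_I\cA F_I^*}_2\le\max_I\widehat{F_I^*}(0)+\Bigl(\sum_I\norm[\big]{\cA F_I^*-\widehat{F_I^*}(0)}_2^2\Bigr)^{1/2}\ll\delta^{1/2}+\epsilon^8 .\qedhere
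\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
We may assume that $c$ is real and $\norm c_2\le1$. We must bound the norm of the maximal function by $O(\log L)$. By a theorem of Vaaler \cite[Theorem~18]{Va}, for each $Y\in\NN$ there are real numbers $a_j$ with $\abs{a_j}\le1/j$ such that, for all $t$,
\[
\abs[\Big]{\psi(t)-\sum_{j\le Y}a_j\sin2\pi jt}\le\frac1{2Y+2}\sum_{\abs j\le Y}\Bigl(1-\frac{\abs j}{Y+1}\Bigr)\e(jt).
\]
Uniformly in $x$ and $\gamma$, this approximation changes our sum by at most
\[
\frac1{2Y+2}\sum_{\abs j\le Y}\abs[\Big]{\sum_{m\le N}\abs{c_m}\e(jm\lambda)}.
\]
This function has norm $O(1)$ if $Y\ge\sum_m\abs{c_m}$. For such $Y$ it remains to estimate
\begin{equation}\label{eq:truncated}
\sup_\gamma\,\max_x\abs[\Big]{\sum_{j\le Y}a_jF_x(j\lambda)\e(j\gamma)}.
\end{equation}

We treat the coefficients with $\abs{c_m}>\epsilon^4$ separately from the others. For the former we can take $Y=\ceil{\epsilon^{-4}}$. Then \eqref{eq:truncated} has norm $O(\log L)$, by the Carleson--Hunt inequality for each $j$.

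For the others take $Y=N$, and let $P_0$ be the least power of two with $P_0\ge L^{1000}$. The $j$ with no prime factor above $P_0$ have $\sum1/j\ll\log P_0$, so they contribute $O(\log L)$ in the same way. Write each remaining $j$ as $pk$, where $p$ is its largest prime factor, and group these $j$ according to $P<p\le2P$ and $K\le k<2K$. Within a group $\abs{a_j}\ll1/(\varpi K\log P)$. By Lemma~\ref{lem:keymax}, the groups contribute
\[
\ll\sum_{P_0\le P\le N}\frac1{\log P}\sum_{K\le N}\bigl(K^{-1/16}+L^{-6}\bigr)\ll\log L,
\]
where $P$ and $K$ run over powers of two.
\end{proof}

\subsection{Proof of Theorem \ref{thm:optimal}}

Let $\mathcal R\subseteq\NN$ be infinite, and write $N=4^r$. A \emph{resonating system} on $\mathcal R$ consists of the following data for each $r\in\mathcal R$. We suppress their dependence on $r$ where possible.
\begin{itemize}
\item Real numbers $\beta_r$ and $\zeta\ge1/r$.
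\item Non-empty sets $\cD,\cE\subset\NN$ whose largest elements are $N^{o(1)}$.
\item A positive multiple $S$ of $2^r$, and pairwise disjoint progressions of integers $\{m_d+ds:0\le s<S\}\subseteq(N,4N]$, one for each $d\in\cD$.
\end{itemize}
We require that, for almost all $\lambda$, the function
\[
\Xi(t)=\sum_{d\in\cD}\chi_\lambda\bigl((m_d-\beta_r)\lambda+dt\bigr)
\]
satisfies $\abs{\widehat\Xi(n)}\gg_\lambda\zeta$ for all large $r\in\mathcal R$ and all $n\in\cE$. Explicitly,
\begin{equation}\label{eq:Xihat}
\widehat\Xi(n)=\sum_{d\in\cD,\ dj=n}\frac{\e(j\lambda)-1}{2\pi ij}\,\e\bigl(j(m_d-\beta_r)\lambda\bigr).
\end{equation}
We call $W_r=\zeta^2\abs\cE/\abs\cD$ the \emph{gain} of the system.

\begin{lem}\label{lem:random}
Suppose that a resonating system satisfies $\sum_{r\in\mathcal R}W_r/\Phi(4^{r+1})^2=\infty$. Then there is an $f\colon\NN\to\RR$ with $\norm{f|_x}_2^2\asymp x$ such that \eqref{eq:omega} holds for almost all $\alpha>1$, with $\mathcal S=\{\beta_r:r\in\mathcal R\}$. If the progressions always cover $(N,4N]$, then $f$ takes its values in $\{\pm1\}$.
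\end{lem}

\begin{proof}
For $r\in\mathcal R$ put
\[
a_r=\min\{1,W_r/\Phi(4N)^2\},\qquad A_r=1+\sum_{i\in\mathcal R,\ i\le r}a_i,\qquad p_r=a_r/A_r .
\]
Then $A_r\to\infty$, and the Abel--Dini theorem gives $\sum p_r=\infty$ and $\sum p_r^2<\infty$. Discard from $\mathcal R$ the $r$ with $p_r<r^{-2}$. Let $H$ be the power of two with $\abs\cE/p_r\le H<2\abs\cE/p_r$. Then $H=N^{o(1)}$, so after discarding finitely many more $r$ we have $H\mid S$.

Independently for each $r\in\mathcal R$, choose $\theta\in[0,1)$ uniformly at random, together with independent uniform signs $\epsilon_b$ for $0\le b<S/H$. Let $\omega(h)$, $0\le h<H$, be signs depending on $\theta$ with $\abs{\sum_h\omega(h)\e(h\theta)}\ge H/2$. The signs of $\cos2\pi h\theta$ or those of $\sin2\pi h\theta$ will do. Define
\[
f\bigl(m_d+d(bH+h)\bigr)=Z\epsilon_b\,\omega(h),\qquad Z=\bigl(3N/(S\abs\cD)\bigr)^{1/2},
\]
and put $f=0$ elsewhere in $(N,4N]$. Outside these blocks put $f=1$. Then $\norm{f|_{4^r}}_2^2=4^r$ for all $r\ge0$. By \eqref{eq:E},
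\[
Y_r\coloneqq E_{\alpha,\beta_r}(f,4N)-E_{\alpha,\beta_r}(f,N)=Z\sum_b\epsilon_b\,\Omega(bH\lambda),
\]
where $\Omega(t)=\sum_h\omega(h)\Xi(t+h\lambda)$.

Let $X_r(\lambda)$ be the proportion of $n\in\cE$ for which $\norm{(n-n')\lambda}\le1/H$ for some other $n'\in\cE$. Then $\int_0^1X_r\le2\abs\cE/H\le2p_r$, so $\sum p_rX_r(\lambda)<\infty$ almost everywhere. Fix a $\lambda$ for which this series converges, the lower bound for $\widehat\Xi$ holds, and $\norm{q\lambda}\gg_\lambda q^{-2}$ for all $q\in\NN$. Almost every $\lambda$ has these properties.

With probability at least $(1-X_r(\lambda))p_r/16$, we have $\norm{\theta-n\lambda}\le1/(16H)$ for some $n\in\cE$. In that case, for large $r$,
\[
\norm\Omega_2\ge\abs{\widehat\Omega(n)}=\abs{\widehat\Xi(n)}\,\abs[\Big]{\sum_h\omega(h)\e(hn\lambda)}\ge\abs{\widehat\Xi(n)}\Bigl(\frac H2-\frac{\pi H}{16}\Bigr)\gg_\lambda\zeta H .
\]
The function $\Omega^2$ has total variation $N^{o(1)}$ on $[0,1]$. By the Erd\H os--Tur\'an inequality, the points $bH\lambda$ with $0\le b<S/H$ have discrepancy
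\[
\ll N^{-1/6}+\frac HS\sum_{k\le N^{1/6}}\frac1{k\norm{kH\lambda}}\ll_\lambda N^{-1/6+o(1)}.
\]
So Koksma's inequality gives $\sum_b\Omega(bH\lambda)^2\gg_\lambda SH\zeta^2$ for large $r$. (Both inequalities can be found in \cite[Chapter~2]{KN}.) By the Paley--Zygmund inequality, with conditional probability at least $1/12$ the signs $\epsilon_b$ are such that
\[
Y_r^2\gg_\lambda Z^2SH\zeta^2\ge NW_r/p_r\ge A_rN\Phi(4N)^2 .
\]

These events are independent for distinct $r$, and their probabilities have a divergent sum. By the Borel--Cantelli lemma, $\limsup_r\abs{Y_r}/(\sqrt N\Phi(4N))=\infty$ almost surely. By Fubini's theorem, some realisation of $f$ has this property for almost all $\lambda$. Considering $x\in\{N,4N\}$ gives \eqref{eq:omega}.
\end{proof}

\begin{lem}\label{lem:systems}
There are resonating systems of the following kinds, defined for all large $r\in\mathcal R$.
\begin{enumerate}
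\item For any $\beta\in\RR$, one with $\beta_r=\beta$ and $W_r=1$ whose progressions cover $(N,4N]$.
\item Let $\beta\in\RR$, and suppose that for each $r\in\mathcal R$ we are given a fraction $u/v$ with $1\le v\le r^{1/100}$ and $\abs{\beta-u/v}\le1/r$. Then there is one with $\beta_r=\beta$ and $W_r\gg\varphi(v)v^{-2}\log r$.
\item One with $\beta_r\in\ZZ$ and $W_r\gg(\log r)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) take $\cD=\cE=\{1\}$, $m_1=N+1$, $S=3N$ and $\zeta=1$.

For (2) and (3) take $S=2^r$ and $y=r^{1/10}$, and put $v=1$ in case (3). Let $M$ be the least common multiple of the integers $j\le y$ coprime to $v$, and let $T=\ceil{2y}$. Let $\cQ$ be the set of divisors of $M^T$, and let $\cQ'$ consist of the multiples of $M$ in $\cQ$. Then $M^T=\exp(O(y^2))=N^{o(1)}$. Counting the admissible exponents of each prime gives $\abs{\cQ'}\ge(1-1/T)^y\abs\cQ\ge\abs\cQ/2$.

For (3) take
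\[
\cD=\cQ,\quad\cE=\cQ',\quad\beta_r=N,\quad m_d=N+d\ell,\quad\text{where }\ell=\floor{N/M^T}.
\]
The progressions lie in $(N,4N]$, and they are disjoint because $dS\le\ell$. For $n\in\cE$ the last factor in \eqref{eq:Xihat} equals $\e(n\ell\lambda)$ in every term. Hence
\[
2\pi\abs{\widehat\Xi(n)}\ge\sum_{j\mid n}\frac{1-\cos2\pi j\lambda}j\ge\sum_{j\le y}\frac{1-\cos2\pi j\lambda}j=\log y+O_\lambda(1),
\]
and we can take $\zeta=\log y$.

For (2) partition $\cQ$ into the classes
\[
\cD(D,a)=\{d\in\cQ:D\le d<2D,\ d\equiv a\bmod v\},
\]
where $D$ is an integral power of two and $a$ is a reduced residue modulo $v$. Say that $n\in\cQ'$ is \emph{attached} to $\cD(D,a)$ if $y^{1/2}\le n/D\le y$. In that case every integer $j$ with
\begin{equation}\label{eq:jrange}
n/(2D)<j\le n/D,\qquad aj\equiv n\bmod v
\end{equation}
divides $M$, and hence divides $n$. So these $j$ are exactly the quotients $n/d$ with $d\in\cD(D,a)$ and $d\mid n$. Since $v\le y^{1/10}$, the sum of their reciprocals is $\gg1/v$. In particular, the class is not empty.

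Each $n\in\cQ'$ is attached to $\gg\varphi(v)\log y$ classes. So there is a class $\cD=\cD(D,a)$ for which the set $\cE$ of attached elements satisfies
\[
\abs\cE\gg\abs\cD\,\varphi(v)\log y .
\]
Choose an integer $\ell=3vN/(2D)+O(v)$ with $a\ell\equiv-u\bmod v$, and put $m_d=(u+d\ell)/v\in\ZZ$. Then $m_d+ds=(\frac32+o(1))Nd/D$ lies in $(N,4N]$. The progressions are disjoint because $dS\le\ell/v$.

For $n\in\cE$ and $dj=n$ we have $j(m_d-\beta)=n\ell/v+O(j/r)$. Summing over the $j$ in \eqref{eq:jrange}, and using partial summation, we get
\[
2\pi\abs{\widehat\Xi(n)}\ge\sum_j\frac1j-\abs[\Big]{\sum_j\frac{\e(j\lambda)}j}-O\Bigl(\frac yr\Bigr)
\ge\sum_j\frac1j-O\Bigl(\frac1{y^{1/2}\norm{v\lambda}}+\frac yr\Bigr).
\]
For almost all $\lambda$ we have $\norm{v\lambda}\gg_\lambda v^{-2}$, and then the error term is $o(1/v)$. So we can take $\zeta=1/v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
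If $(\mathrm C_a)$ fails, then $\sum_r(\log r)^a/\Phi(4^{r+1})^2=\infty$, because $\Phi$ is monotonic. Apply Lemma~\ref{lem:random} to the three systems of Lemma~\ref{lem:systems}, taking $u/v=\beta$ in the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exponent}}

Let $\kappa>\kappa(\beta)$. If $\vartheta=\infty$, then Theorem~\ref{thm:main} applies. Otherwise choose $t>\vartheta$ and $a$ with $1-1/t<a<2\kappa-1$. Then $\log q_{n+1}\ll q_n^t$. Parts (1) and (3) of Lemma~\ref{lem:weight}, the latter used with $q_n^3\le2^i<q_{n+1}^3$, give
\[
\rho_{2^i}(m)\ll_{\beta,t}\min\bigl\{(i+1)^{-1/t},\,2^{-i/(4\ell)}\bigr\},\qquad\ell=\log\log N .
\]
Splitting the sum over $i$ at $10\ell\log\ell$, we find $w_\beta(m)\ll(\ell\log\ell)^{1-1/t}\ll\ell^a$. The same holds for $\beta-1$. Since $(\mathrm C_a)$ is satisfied, \eqref{eq:Dr} and Lemma~\ref{lem:blocks} give \eqref{eq:main}.

Now let $\kappa<\kappa(\beta)$. If $\vartheta=1$, then Theorem~\ref{thm:optimal}(1) applies. Otherwise choose $1<t<\vartheta$ with $\kappa<1-1/(2t)$. Infinitely many convergents $u/v$ of $\beta$ satisfy $\abs{\beta-u/v}\le\exp(-v^t)$. Take a sequence of them for which the ranges $\frac12v^t\le\log r\le v^t$ are disjoint, and let $\mathcal R$ be the union of these ranges. For large $v$ the hypotheses of Lemma~\ref{lem:systems}(2) hold throughout the range belonging to $v$. That range contributes
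\[
\gg\frac{\varphi(v)}{v^2}\sum_{\frac12v^t\le\log r\le v^t}\frac{(\log r)^{1-2\kappa}}r\gg\frac{\varphi(v)}v\,v^{2t(1-\kappa)-1}
\]
to $\sum_rW_r/\Phi(4^{r+1})^2$. The right-hand side tends to infinity with $v$, so Lemma~\ref{lem:random} completes the proof.\qed

\section{Comments}

Theorems~\ref{thm:main}, \ref{thm:half} and~\ref{thm:optimal} give the exact convergence test when $\beta$ is rational or a Brjuno number. The remaining shifts are all Liouville numbers. For them, Theorem~\ref{thm:exponent} determines the exponent of $\log\log x$, but we do not obtain an exact test. The gain in Lemma~\ref{lem:systems}(2) suggests a candidate.

\begin{question}
Let $\beta$ be irrational. Is it true that \eqref{eq:main} holds, for every $f$ and almost all $\alpha>1$, if and only if
\[
\sum_{r\ge2}\frac1{\Phi(2^r)^2}\Bigl(1+\max_n\frac{\varphi(q_n)}{q_n^2}\log\min\{q_{n+1},r\}\Bigr)<\infty\ ?
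\]
\end{question}

The functions in Theorem~\ref{thm:optimal} come from a random construction. For a specific function such as $\tau_k$, Theorem~\ref{thm:half} improves on Theorem~\ref{thm:TZ} by a factor $\log\log x$, but we make no claim that the resulting bound is the true order of the error.

\end{document}
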